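\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\mx{\mathcal{X}}
\def\my{\mathcal{Y}}
\def\ms{\mathcal{S}}
\def\Rinf{\mathcal{R}_\infty}
\def\cx{\le_{\mathrm{cx}}}
\def\one{\mathbf{1}}
\allowdisplaybreaks

\title{Channel Simulation with Unlimited Interaction:\\ A Computable Region and the Optimal Rate of Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two terminals hold correlated i.i.d.\ sources and must simulate a channel with two inputs and two outputs, using limited common randomness and limited two-way communication. Yassaee, Gohari and Aref found the rate region $\ms(r)$ for every fixed number $r$ of rounds. We remove the restriction on the rounds. Every rate triple that is achievable with unlimited interaction is shown to enter $\ms(r)$ when one communication rate is raised by $O(m/r)$, where $m$ is the size of the smaller source alphabet and the constant is absolute. The unrestricted region is therefore computable. For all $r\ge m\ge6$ we also construct a channel on which $r$ rounds lose $\Omega(m/r)$ in sum-rate. Thus, in the worst case, $\Theta(m/\epsilon)$ rounds are necessary and sufficient to come within $\epsilon$ of the optimum. The best earlier bound, due to Braverman and Schneider, was $(N/\epsilon)^{O(N)}$ rounds for Boolean functions with a truth table of size $N$. In that case we obtain $O(\sqrt N/\epsilon)$.
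\end{abstract}

\section{Introduction}
Channel simulation measures the dependence between random variables by the resources needed to create it at a distance. Cuff \cite{cuff} determined how one-way communication trades against common randomness. Ma and Ishwar \cite{ma} found the rates needed to compute functions in $r$ rounds. Yassaee, Gohari and Aref \cite{yga} unified these results by giving a computable region $\ms(r)$ for the simulation of any channel $q(y_1,y_2|x_1,x_2)$ in $r$ rounds.

Their theorem treats $r$ as a constant. Evaluating $\ms(1),\ms(2),\dots$ gives a growing sequence of inner bounds for unlimited interaction, with no indication of how far these are from the limit. For function computation, this difficulty was pointed out by Ma and Ishwar \cite{ma-inf}, who described the limit by separately concave envelopes. The limiting sum-rate is also studied under the name of information complexity. It equals amortized communication \cite{br}, and Suruga \cite{suruga} has recently shown that it is an exponentially sharp threshold for every finite total relation. These results identify the limit, but not the number of rounds needed to approach it.

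For the two-bit AND function, $r$ rounds lose $\Theta(r^{-2})$ \cite{bgpw}. The best general result that we know of is due to Braverman and Schneider \cite{bs}. For a Boolean function with $N=|\mx_1||\mx_2|$ input pairs, they showed that $(N/\epsilon)^{O(N)}$ rounds lose at most $\epsilon$ in sum-rate, and deduced that information complexity is computable. They asked for the worst-case rate of convergence, and in particular whether the exponential dependence on $N$ is necessary \cite[Section 1.3]{bs}.

We show that it is not. With $m=\min(|\mx_1|,|\mx_2|)\le\sqrt N$, a total of $O(m/\epsilon)$ rounds suffices. This holds for the entire three-dimensional region of every channel, and against codes whose number of rounds grows arbitrarily with the blocklength. For channel simulation we prove a lower bound that matches in both $m$ and $\epsilon$.

Section \ref{sec:model} sets up the model and Section \ref{sec:main} lists the results. Section \ref{sec:ach} shows how to reduce the number of rounds. Section \ref{sec:conv} derives the outer bound for unlimited interaction and the lower bound on the rounds. Three technical lemmas are proved in the appendices.

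\textbf{Notation}: Logarithms are natural and rates are in nats. We write $X=(X_1,X_2)$ and $Y=(Y_1,Y_2)$, with alphabets $\mx$ and $\my$. The positive part of a number or signed measure is $(\cdot)_+$, the $L^1$ norm is $\|\cdot\|_1$, and $w\circ z$ is the coordinatewise product of vectors.

\section{Problem Statement}\label{sec:model}
The model is that of \cite{yga}. Fix a pmf $q(x,y)=q(x)q(y|x)$ on finite alphabets. Terminal $i$ observes $X_i^n$, where $X^n$ is i.i.d.\ with pmf $q(x)$. Both terminals observe an independent $\omega$, uniform on $\lfloor e^{nR_0}\rfloor$ values. They exchange finitely valued messages $C_1,\dots,C_r$, with terminal 1 speaking in the odd rounds, and then output $Y_1^n$ and $Y_2^n$. Each message or output is a randomized function of $\omega$, the earlier messages and the terminal's own source. We require
\[
\sum_{i\ \mathrm{odd}}H(C_i)\le nR_{12},\qquad \sum_{i\ \mathrm{even}}H(C_i)\le nR_{21}.
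\]
The \emph{error} of the code is the $L^1$ distance between the pmf of $(X^n,Y^n)$ and the $n$-fold product of $q(x,y)$.

\begin{definition}
The unrestricted region $\Rinf$ is the closure of the set of triples $(R_0,R_{12},R_{21})$ that admit a sequence of codes with vanishing error. The number of rounds may depend on $n$ in any way.
\end{definition}

Let $T(r)$ be the set of pmfs of $(X,F,Y)$, with $F=F_{[1:r]}$ finitely valued, that have marginal $q(x,y)$ and factor as
\begin{equation}\label{eq:factor}
p(x)\prod_{i\ \mathrm{odd}}p(f_i|f_{[1:i-1]},x_1)\prod_{i\ \mathrm{even}}p(f_i|f_{[1:i-1]},x_2)\;p(y_1|f,x_1)\,p(y_2|f,x_2).
\end{equation}
For any pmf of the form \eqref{eq:factor}, put
\[
J_1=I(X_1;F|X_2),\qquad J_2=I(X_2;F|X_1),\qquad J_0=I(F;Y|X).
\]
\begin{definition}
$\ms(r)$ consists of the non-negative triples that satisfy, for some pmf in $T(r)$,
\begin{equation}\label{eq:region}
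\begin{aligned}
R_{12}&\ge J_1,& R_0+R_{12}&\ge J_1+I(F_1;Y|X),\\
R_{21}&\ge J_2,&\qquad R_0+R_{12}+R_{21}&\ge J_0+J_1+J_2.
\end{aligned}
\end{equation}
\end{definition}

\begin{remark}\label{rem:yga}
By \cite[Theorem 1]{yga}, $\ms(r)$ is the region achievable with $r$ rounds, so $\ms(r)\subseteq\Rinf$. That theorem includes explicit cardinality bounds on the $F_i$, which do not change the region \cite[Appendix D]{yga}. If $F_1$ is constant, the bound on $R_0+R_{12}$ follows from the bound on $R_{12}$.
\end{remark}

For a given $R_0$, let $\rho_r(R_0)$ and $\rho_\infty(R_0)$ be the infima of $R_{12}+R_{21}$ over $\ms(r)$ and $\Rinf$, respectively.

\section{Main Results}\label{sec:main}
Throughout the paper, $C=3\cdot10^4$. No constant has been optimized.

\begin{theorem}[Unlimited interaction]\label{thm:main}
For every $q(x,y)$, every $r\ge5$ and every $(R_0,R_{12},R_{21})\in\Rinf$,
\[
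\Big(R_0,\;R_{12}+\frac{C|\mx_1|}{r},\;R_{21}\Big)\in\ms(r)
\qquad\text{and}\qquad
\Big(R_0,\;R_{12},\;R_{21}+\frac{C|\mx_2|}{r}\Big)\in\ms(r).
\]
In particular, $\Rinf$ is the closure of $\bigcup_r\ms(r)$, and its Hausdorff distance from $\ms(r)$ is at most $C\min(|\mx_1|,|\mx_2|)/r$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all $m\ge6$ and $r\ge1$, there are independent sources with $|\mx_1|\le m$ and a channel such that, for every $R_0\ge0$,
\[
\rho_r(R_0)\ge\rho_\infty(R_0)+c\min(1,m/r).
\]
\end{theorem}

\begin{corollary}[Computability]
Given a rational $q(x,y)$, rational weights $\lambda_0,\lambda_1,\lambda_2\ge0$ and $\epsilon>0$, the infimum of $\lambda_0R_0+\lambda_1R_{12}+\lambda_2R_{21}$ over $\Rinf$ can be computed to within $\epsilon$.
\end{corollary}
\begin{proof}
Theorem \ref{thm:main} gives an explicit $r$ for which replacing $\Rinf$ by $\ms(r)$ costs at most $\epsilon/2$. With the cardinality bounds, $T(r)$ is a nonempty compact set defined by polynomial conditions with rational coefficients. The objective is a piecewise linear function of entropies, so it has an explicit modulus of continuity. Tarski's decision procedure finds the cells of a fine grid that meet $T(r)$, and it suffices to evaluate the objective once in each such cell.
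\end{proof}

For a function $f$ and a prior $\mu$, let $IC_\mu(f)$ be the infimum of $J_1+J_2$ over finite protocols that compute $f$ correctly on all input pairs, as in \cite{bs}. Let $IC_{r,\mu}(f)$ be the same infimum over $r$-round protocols.

\begin{corollary}[Information complexity]\label{cor:ic}
For all $f$, $\mu$ and $r\ge5$,
\[
IC_{r,\mu}(f)\le IC_\mu(f)+2C\min(|\mx_1|,|\mx_2|)/r.
\]
\end{corollary}
The proof is at the end of Section \ref{sec:ach}.

\subsection{The Price of Limited Interaction}
\begin{enumerate}
\item Among problems whose smaller source alphabet has at most $m$ letters, the worst loss in sum-rate is $\Theta(m/r)$ for $r\ge m\ge6$. For $\epsilon<c$, the number of rounds needed to guarantee a loss of at most $\epsilon$ is $\Theta(m/\epsilon)$.
\item In Theorem \ref{thm:main} only one link pays. The common randomness and the opposite link keep their rates. The bound does not involve the other three alphabets or the smallest probability in $q$.
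\item The channel in Theorem \ref{thm:lower} is randomized, and its other three alphabets grow with $r$. When all alphabets are fixed, the worst loss lies between the order $r^{-2}$ of \cite{bgpw} and our order $r^{-1}$. We do not determine that exponent, and we do not claim that Corollary \ref{cor:ic} is tight for deterministic functions.
\end{enumerate}

\section{Achievability}\label{sec:ach}
This section shows that $r$ rounds can do almost everything that more rounds can.

\subsection{Round reduction by smoothing}
\subsubsection{Description of the proof technique}
A message of terminal 1 multiplies the likelihoods of its $m$ letters by a random vector $w$ of mean one. We let terminal 1 first send a weak extra signal, which multiplies them by a noise vector $Z$ of variance $O(1/\beta)$. This wastes $O(1/\beta)$ nats. In return, the laws of $Z$ and $w\circ Z$ differ only to second order in $w-1$. Most of the time, terminal 2 can therefore split the existing noise into the next message and new noise, with no help from terminal 1. The probabilities that help is needed sum to $O(\beta m)$, however long the protocol is.

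Sending signals in advance for the other party to consume is the bundling idea of \cite{bs}. There a separate stock is kept for each of exponentially many signals, whereas here one noise vector serves them all. The view of a protocol as a martingale of posteriors follows \cite{ah,ma-inf,bgpw}. The use of smoothing was suggested by Krylov's analysis of piecewise constant controls \cite{krylov}.

\subsubsection{Main tools}
Let $X$ have an arbitrary pmf, with $\mx_1=[1:m]$. A \emph{protocol} is a bounded-length sequence of messages with values in standard Borel spaces. The history determines the next speaker, who draws a message from a law that depends only on the history and its own input. We use one letter for a protocol and its transcript. A protocol is \emph{finite} if its alphabets are finite. The number of messages that terminal 1 sends in $W$ is denoted by $N(W)$.

\begin{definition}
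A protocol $W$ \emph{refines} a finite protocol $M$ if some function of $W$, again denoted by $M$, has the original joint law with $X$ and satisfies $I(X_2;W|X_1,M)=0$. The \emph{loss} of the refinement is $I(X;W|M)$.
\end{definition}
By the chain rule, refinement is transitive and the losses add. The first lemma is a form of the usual support lemma, proved in Appendix \ref{apx:card}.

\begin{lemma}\label{le:support}
Let $G$ be a bounded measurable $\mathbb R^d$-valued function of the transcript of a protocol $W$. There is a finite protocol $\tilde W$ with $\E G(\tilde W)=\E G(W)$ in which every history has at most $|\mx|+d$ possible next messages. Every transcript of $\tilde W$ is a transcript of $W$, with the same speakers and the same posterior of $X$.
\end{lemma}

For measures on $[0,\infty)^m$ with equal finite masses and finite means, write $\nu\cx\nu'$ if $\int f\,d\nu\le\int f\,d\nu'$ for all convex Lipschitz $f$. By Strassen's theorem \cite[Theorem 8]{strassen}, probability measures satisfy $\nu\cx\nu'$ if and only if there are $U\sim\nu$ and $U'\sim\nu'$ with $\E[U'|U]=U$. We need a coupling that leaves the common mass in place, a familiar device in martingale transport \cite{hk}.

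\begin{lemma}\label{le:lazy}
If $\nu\cx\nu'$ are probability measures, there are $U\sim\nu$, $U'\sim\nu'$ and a flag $S\in\{0,1\}$ such that $\E[U'|U,S]=U$, $U'=U$ whenever $S=0$, and $\Pr(U\in du,S=1)=(\nu-\nu')_+(du)$.
\end{lemma}
\begin{proof}
Subtracting $\min(\nu,\nu')$ gives $(\nu-\nu')_+\cx(\nu'-\nu)_+$. Use the identity coupling on the common part, with $S=0$, and Strassen's coupling on the rest, with $S=1$.
\end{proof}
Drawing first $S$ and then $U'$, given $U$, will be called a \emph{move from $\nu$ to $\nu'$}.

Let $\gamma_\beta$ be the law of the sum of a Poisson$(\beta)$ number of independent exponential variables of mean $1/\beta$. This is the transition law of Feller's branching diffusion \cite{feller}. The next lemma is proved in Appendix \ref{apx:noise}.

\begin{lemma}\label{le:noise}
(a) The law $\gamma_\beta$ has mean $1$, variance $2/\beta$ and mass $e^{-\beta}$ at zero. Moreover, $\gamma_\beta\cx\gamma_{\beta/2}$.

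(b) Let $Z\sim\nu=\prod_{j=1}^m\gamma_{\beta_j}$. Let $w$ be an independent, finitely valued, non-negative vector whose coordinates have mean one, and let $\nu'$ be the law of $w\circ Z$. Then, for every $i$,
\[
\int u_i\,(\nu-\nu')_+(du)\le12\sum_{j}\big(\beta_j+2\cdot\one\{j=i\}\big)\,\E(\sqrt{w_j}-1)^2.
\]
\end{lemma}

\subsection{Proof of the round reduction}
\begin{proposition}\label{prop:reduce}
For every prior, every finite protocol $M$ and every $\kappa\in\{1,2,4,\dots\}$, there is a finite refinement $W$ of $M$ with $N(W)\le\kappa$ and loss at most $5000\,m/\kappa$.
\end{proposition}

The proof has three parts. We construct a refinement, then bound its loss and the mean of $N(W)$, and finally turn the bound on the mean into a worst-case bound.

\medskip\noindent\emph{Part (1) of the proof: Construction.}
Call the histories of $M$ that have positive probability \emph{nodes}. For a node $v$, put
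\[
p_v(j)=\Pr(X_1=j|v),\qquad L_v(x)=\Pr(v|x)/\Pr(v).
\]
Along the random path of $M$, each $p_v(j)$ is a martingale. If terminal $i$ speaks at $v$ and $v'$ is a child of $v$, then $L_{v'}(x)=L_v(x)w_{v'}(x_i)$, where $w_{v'}(x_i)=\Pr(v'|v,x_i)/\Pr(v'|v)$. For letters of posterior probability zero at $v$, we set $w_{v'}(x_i)=1$. The vector $w_{v'}$ has mean one under $\Pr(v'|v)$. If $i=1$, then $p_{v'}=p_v\circ w_{v'}$.

Fix $\beta\ge m^{-1/2}$. Letters that have become unlikely will receive more noise. Let $h_j(v)$ be the largest integer $h\ge1$ such that $0<p_u(j)\le4^{-h}/m$ for some prefix $u$ of $v$, including $v$ itself. Put $h_j(v)=0$ if there is no such $h$. Define
\[
\beta_j(v)=\beta2^{-h_j(v)},\qquad\Gamma_v=\prod_j\gamma_{\beta_j(v)}.
\]
Lemma \ref{le:noise}(a), applied in each coordinate, gives $\Gamma_v\cx\Gamma_{v'}$ for every child $v'$. The maximality of $h_j(v)$ gives
\begin{equation}\label{eq:beta}
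\beta_j(v)\le2\beta\sqrt{mp_v(j)}\qquad\text{whenever }p_v(j)>0.
\end{equation}

\emph{Protocol A.} This is a reference process that uses no inputs. It keeps a node $v$ and a vector $Z$. It starts at the root by drawing $Z\sim\Gamma_{\rm root}$, and repeats the following two steps until it reaches a leaf.
\begin{enumerate}
\item If terminal 2 speaks at $v$, draw $v'\sim\Pr(\cdot|v)$ and keep $Z$.

If terminal 1 speaks at $v$, let $V'\sim\Pr(\cdot|v)$ and $\tilde Z\sim\Gamma_v$ be independent, and let $\nu'_v$ be the law of $w_{V'}\circ\tilde Z$. Jensen's inequality gives $\Gamma_v\cx\nu'_v$. Move $Z$ from $\Gamma_v$ to $\nu'_v$, obtaining $U'$. Then draw the new pair $(v',Z)$ from the conditional law of $(V',\tilde Z)$ given $w_{V'}\circ\tilde Z=U'$.
\item At the new node $v'$, move $Z$ from $\Gamma_v$ to $\Gamma_{v'}$.
\end{enumerate}
Let $W$ be the list of all draws and $Q$ its law. By induction, the path of nodes has the law of $M$. Given the current node, $Z$ has law $\Gamma_v$ before and after step 1, and law $\Gamma_{v'}$ after step 2.

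\emph{Protocol B.} Give a partial list of draws the weight $L_v(x)U(x_1)$, where $v$ is the current node and $U$ is the most recent vector. The empty list has weight one. Each draw multiplies the weight by a factor of conditional $Q$-mean one. The factor is
\begin{itemize}
\item $Z(x_1)$ for the initial draw;
\item $U'(x_1)/U(x_1)$ for the draw of $U'$ in a move with $S=1$;
\item $w_{v'}(x_2)$ for the draw of $v'$ at a node of terminal 2;
\item $1$ for every other draw. This includes the draw of $(v',Z)$, because $L_v(x)U'(x_1)=L_{v'}(x)Z(x_1)$.
\end{itemize}
Assign the first two kinds of draw to terminal 1 and all others to terminal 2. The speaker samples from the kernel of Protocol A multiplied by the factor, which depends only on its own input. This defines a protocol. Given $X=x$, every partial list has its weight as its density with respect to $Q$. A weight that reaches zero stays zero $Q$-almost surely, and such lists do not occur on input $x$. From now on, $W$ is the transcript of Protocol B.

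\medskip\noindent\emph{Part (2) of the proof: The loss and the mean number of messages.}
Given a leaf $v$, the final vector $Z$ has $Q$-mean one. Hence Protocol B reaches $v$ on input $x$ with probability $\Pr(v)L_v(x)=\Pr(v|x)$. Given $x$ and $v$, the transcript has density $Z(x_1)$ with respect to $Q(\cdot|v)$. This does not involve $x_2$, so $W$ refines $M$.

Since $z\log z\le z^2-z$, Lemma \ref{le:noise}(a) gives
\[
I(X;W|M)\le\E\,D\big(P_{W|X,M}\,\|\,Q_{W|M}\big)\le\frac2\beta\sum_j\E\big[p_M(j)2^{h_j(M)}\big].
\]
Stopping the martingale $p_v(j)$ when it first enters $(0,4^{-h}/m]$ shows that $\E[p_M(j)\one\{h_j(M)\ge h\}]\le4^{-h}/m$. Therefore
\begin{equation}\label{eq:loss}
I(X;W|M)\le\frac2\beta\Big(1+\sum_{h\ge1}2^{h-1}4^{-h}\Big)=\frac3\beta.
\end{equation}

Apart from its first message, terminal 1 speaks only in moves with $S=1$. Consider a move from $\nu$ to $\nu'$ made while the current node is $u$. By the density formula, the conditional probability of $S=1$ given $u$ is
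\begin{equation}\label{eq:flag}
\sum_ip_u(i)\int z_i\,(\nu-\nu')_+(dz)=\sum_ip_u(i)\cdot\tfrac12\big\|z_i\nu(dz)-z_i\nu'(dz)\big\|_1.
\end{equation}
The equality holds because $z_i\nu$ and $z_i\nu'$ are probability measures.

For a move in step 1, we use Lemma \ref{le:noise}(b), the bound \eqref{eq:beta}, and $p_v(j)\le\beta\sqrt{mp_v(j)}$. They bound \eqref{eq:flag} by
\begin{align*}
12\sum_j\big(\beta_j(v)+2p_v(j)\big)\E\big(\sqrt{w_{V'}(j)}-1\big)^2
&\le48\beta\sqrt m\sum_j\sqrt{p_v(j)}\;\E\big(\sqrt{w_{V'}(j)}-1\big)^2\\
&=96\beta\sqrt m\sum_j\Big(\sqrt{p_v(j)}-\E\sqrt{p_{V'}(j)}\Big).
\end{align*}
Along the path, $\sum_j\sqrt{p_v(j)}$ is a non-negative supermartingale whose initial value is at most $\sqrt m$. These moves thus contribute at most $96\beta m$ to $\E N(W)$.

For a move in step 2, the measures $z_i\Gamma_v$ and $z_i\Gamma_{v'}$ are products. They differ only in the coordinates $j$ with $h_j(v')>h_j(v)$. If $j\ne i$, both factors have mass at least $e^{-\beta_j(v)}$ at zero, so half their $L^1$ distance is at most $\beta_j(v)$. If $j=i$, it is at most one. Hence \eqref{eq:flag} is at most
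\[
\sum_{j:\,h_j(v')>h_j(v)}\big(\beta_j(v)+p_{v'}(j)\big).
\]
In every term, $p_{v'}(j)\le4^{-h_j(v')}/m$. Along any path, a fixed $j$ therefore contributes at most $2\beta+1/(3m)$. Since $\beta m\ge1$,
\begin{equation}\label{eq:count}
\E N(W)\le1+96\beta m+2\beta m+\tfrac13\le100\beta m.
\end{equation}

Now apply Lemma \ref{le:support}. For a transcript $t$, let $G(t)$ consist of the pmf of $(X,M)$ given $W=t$ and the three numbers $H(X|W=t)$, $H(X_2|X_1,W=t)$ and $N(t)$. The result is a \emph{finite} refinement that satisfies \eqref{eq:loss} and \eqref{eq:count}.

\medskip\noindent\emph{Part (3) of the proof: From the mean to the worst case.}
Let $\Delta(\kappa)$ be the supremum, over priors and finite protocols, of the infimum of the losses of finite refinements with $N\le\kappa$. Terminal 1 can always send $X_1$ and let terminal 2 sample $M$. Hence $\Delta(\kappa)\le\log m\le\sqrt m$, which is less than $800m/\kappa$ if $\kappa<800\sqrt m$.

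If $\kappa\ge400\sqrt m$, use Part (2) with $\beta=\kappa/(400m)$. The loss is at most $1200m/\kappa$, and $\Pr(N(W)\ge\kappa)\le1/4$. After any history that ends with the $\kappa$-th message of terminal 1, the remainder of $W$ is a finite protocol for the posterior at that history. Replace each such remainder by a nearly optimal refinement with $N\le\kappa$. Since losses add,
\[
\Delta(2\kappa)\le\frac{1200m}{\kappa}+\frac14\Delta(\kappa).
\]
Induction over the powers of two gives $\Delta(\kappa)\le4800m/\kappa$. This proves Proposition \ref{prop:reduce}.\qed

\begin{lemma}\label{le:rounds}
Let $p$ be a finite pmf of the form \eqref{eq:factor}, with any number of rounds and any marginal $p(x,y)$. For every $r\ge5$ there is an $r$-round pmf $p'$ of the same form and with the same marginal, in which $F_1$ is constant, every $F_i$ takes at most $2|\mx||\my|+3$ values, and
\[
J_0'=J_0,\qquad J_2'=J_2,\qquad J_1'\le J_1+C|\mx_1|/r.
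\]
The same holds with $J_1'=J_1$ and $J_2'\le J_2+C|\mx_2|/r$ in place of the last two relations.
\end{lemma}
\begin{proof}
Let $\kappa$ be the largest power of two with $2\kappa+3\le r$, so that $r\le6\kappa$. Apply Proposition \ref{prop:reduce} to the transcript $M$ of $p$. Generate $Y_i$ from $(M,X_i)$ as under $p$. Then $p(x,y)$ is preserved, $I(W;Y|X)=I(M;Y|X)$ and $I(X_2;W|X_1)=I(X_2;M|X_1)$. Also,
\[
I(X_1;W|X_2)-I(X_1;M|X_2)=I(X_1;W|X_2,M)\le I(X;W|M)\le C|\mx_1|/r.
\]
Merging consecutive messages of terminal 2 and padding gives $2\kappa+1$ alternating rounds. At most two empty initial rounds make $F_1$ a constant message of terminal 1. This is also true when the terminals exchange roles, which gives the second version.

Finally, apply Lemma \ref{le:support} to the posterior pmf of $(X,Y)$ together with $H(X_1|X_2,F=f)$, $H(X_2|X_1,F=f)$ and $H(Y|X,F=f)$. Relabeling the messages after each history gives the cardinality bound.
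\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ic}]
Let $M$ compute $f$. Refine it as in Lemma \ref{le:rounds}, under the average $\mu'$ of $\mu$ and the uniform pmf. Since $\mu'$ has full support, the law of $M$ is preserved on every input pair, and the law of $W$ given $(x,M)$ does not depend on $x_2$. Moreover, $I_\mu(X;W|M)=\min_Q\E_\mu D(P_{W|X,M}\|Q_{W|M})$ and $\mu\le2\mu'$. So the loss under $\mu$ is at most twice the loss under $\mu'$. The same argument applies with the terminals exchanged.
\end{proof}

\section{Converse}\label{sec:conv}
We first bound $\Rinf$ from outside. We then construct a channel that needs many rounds.

\subsection{Proof of Theorem \ref{thm:main}}
The single-letterization in \cite[Section 5.2]{yga} proves the following. A code with rates $(R_0,R_{12},R_{21})$ and error below $\epsilon<1/2$ yields a finite pmf $p$ of the form \eqref{eq:factor}, with as many rounds as the code, such that $\|p(x,y)-q(x,y)\|_1<\epsilon$ and
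\begin{equation}\label{eq:eps}
R_{12}\ge J_1,\qquad R_{21}\ge J_2,\qquad R_0+R_{12}+R_{21}\ge J_0+J_1+J_2-3g(\epsilon).
\end{equation}
Here $g(\epsilon)=2(\epsilon\log|\my|+h_b(\epsilon))$, where $h_b$ is the binary entropy function. It depends on neither the blocklength nor the number of rounds.

In \cite{yga}, the limit $\epsilon\to0$ is taken by compactness, which requires a bounded number of rounds. Lemma \ref{le:rounds} supplies such a bound. Given a point of $\Rinf$, choose codes whose rates converge to it and whose errors vanish. Fix $r\ge5$ and apply Lemma \ref{le:rounds} to the pmf obtained from each code. The resulting pmfs lie in one compact set of pmfs of the form \eqref{eq:factor}, so a subsequence converges. Its limit has marginal $q$ and thus belongs to $T(r)$.

By continuity, the limit satisfies \eqref{eq:eps} with $g(\epsilon)$ replaced by $0$ and $R_{12}$ replaced by $R_{12}+C|\mx_1|/r$. Its $F_1$ is constant, so all of \eqref{eq:region} holds. The second version of Lemma \ref{le:rounds} gives the second inclusion. The remaining claims follow from $\ms(r)\subseteq\Rinf$.\qed

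\subsection{A channel that needs many rounds}
In this example the posterior of $X_1$ performs a random walk until it hits a site marked in a table held by terminal 2. The search is repeated $k$ times, with a table that depends on the earlier outcomes, in the manner of pointer chasing \cite{nw}. We will show that a protocol which wastes little information can test, in effect, only $O(1)$ sites per round.

Fix integers $k\ge1$ and $\ell\ge3$. Put $\theta=\ell^{-2}$, $B=4\ell$ and $\mathcal B=\{-B,\dots,B\}^3$.

\emph{Sources.} Let $X_1$ be uniform on $[1:k]\times[1:3]\times\{+,-\}$. For $\eta\in\mathcal B^k$ define a pmf $p^\eta$ on $\mx_1$, and for any pmf $p$ on $\mx_1$ define $z(p)\in(\mathbb R^3)^k$, by
\[
p^\eta(i,a,\pm)=\frac{1\pm\eta_{i,a}/B}{6k},\qquad z_{i,a}(p)=3kB\big(p(i,a,+)-p(i,a,-)\big).
\]
Then $z(p^\eta)=\eta$.

A \emph{word} is a list $w=((i_1,\zeta_1),\dots,(i_j,\zeta_j))$ with $1\le i_1<\dots<i_j\le k$ and $\zeta_1,\dots,\zeta_j\in\mathcal B$. We write $|w|=j$ and $i(w)=i_j$, with $i(\emptyset)=0$. Deleting the last letter of $w$ gives $w^-$, and $u\preceq w$ means that $u$ is a prefix of $w$. Let $X_2=(\xi_w)_{w\ne\emptyset}$ consist of i.i.d.\ Bernoulli$(\theta)$ entries, independent of $X_1$. A word $w$ is \emph{valid} if $\xi_u=1$ for all nonempty $u\preceq w$.

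\emph{Channel.} Define a protocol $M$ that starts from $\eta=0$ and $w=\emptyset$. In stage $i=1,\dots,k$ it repeats the following steps.
\begin{itemize}
\item Terminal 2 announces $\xi_{w'}$, where $w'$ is $w$ followed by $(i,\eta_i)$. If $\xi_{w'}=1$, then $w$ becomes $w'$ and the stage ends. The stage also ends if $\eta_i$ is on the boundary of $\mathcal B$, or if this was its $\ell^2$-th announcement.
\item Otherwise, terminal 1 moves $\eta_i$ to one of its six neighbors. It announces the new value $\eta'$ with probability $p^{\eta'}(X_1)/(6p^\eta(X_1))$. These probabilities sum to one because $p^\eta$ is affine in $\eta$.
\end{itemize}
The channel to be simulated is $Y_1=Y_2=M$. Denote the final word by $w^*$.

Given any history of $M$, the sources are independent, $X_1$ has pmf $p^\eta$, and the unannounced entries of $X_2$ are i.i.d.\ Bernoulli$(\theta)$. Each stage therefore runs a simple random walk whose steps are independent of the table.

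The probability that a simple random walk on $\mathbb Z^3$ never returns is about $0.66$ \cite{spitzer}. Counting last visits shows that the number $R$ of distinct sites among its first $\ell^2$ positions has $\E R\ge\ell^2/2$. By concavity, $1-(1-\theta)^R\ge(1-e^{-1})R/\ell^2$. By Doob's inequality, the walk reaches the boundary within $\ell^2$ steps with probability at most $\ell^2/B^2=1/16$. So each stage extends the word with probability at least $(1-e^{-1})/2-1/16>1/4$, and
\begin{equation}\label{eq:length}
\E|w^*|\ge k/4.
\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}}
Take any pmf in $T(r)$ for this channel. The sources are independent, so \eqref{eq:factor} makes $(X_1,Y_1)$ and $(X_2,Y_2)$ independent given $F$. Since $Y_1=Y_2$, it follows that $M$ is a function of $F$. Consequently,
\[
J_0=H(M|X),\qquad J_1+J_2=I(X;F)=I(X;M)+I(X;F|M).
\]
Running $M$ itself after an empty first round gives $\rho_\infty(R_0)\le I(X;M)+(H(M|X)-R_0)_+$. Comparing with \eqref{eq:region}, we get
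\begin{equation}\label{eq:gap}
\rho_r(R_0)-\rho_\infty(R_0)\ge\inf_{T(r)}I(X;F|M).
\end{equation}
We will find absolute constants $\ell_0$ and $C_1$ such that, for $\ell\ge\ell_0$,
\begin{equation}\label{eq:claim}
I(X;F|M)\le\theta\quad\Longrightarrow\quad k\le C_1\theta r.
\end{equation}
This implies the theorem. Indeed, take $k=\lfloor m/6\rfloor$ and the least $\ell\ge\ell_0$ with $k\ell^2>C_1r$. Then the gap in \eqref{eq:gap} is at least $\ell^{-2}\ge c\min(1,m/r)$.

Assume from now on that $I(X;F|M)\le\theta$. Put $D_i=D(P_{X_i|F}\|P_{X_i|M})$, regarded as a function of $F$. Both posteriors of $X$ are products, so $\E[D_1+D_2]\le\theta$.

\medskip\noindent\underline{Step 1: Terminal 1 is close to a site when that site is exposed.}
For $0\le t\le r$, define the martingales
\[
z^t=z(P_{X_1|F_{[1:t]}}),\qquad b_t(w)=\Pr(w\text{ is valid}\mid F_{[1:t]}).
\]
The sources remain independent given $F_{[1:t]}$. Hence $z^t$ changes only in odd rounds and $b_t$ changes only in even rounds. For a nonempty word $w=((i_1,\zeta_1),\dots,(i_j,\zeta_j))$, put
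\[
s_t(w)=\big(b_t(w)-2\theta b_t(w^-)\big)_+,\qquad
\delta_t(w)=\max_{1\le h\le j}\frac1h\sum_{l=j-h+1}^j\|z^t_{i_l}-\zeta_l\|_1.
\]
These are non-negative convex functions of $b_t$ and $z^t$, respectively. Only one of them changes in each round, so $s_t(w)\delta_t(w)$ is a submartingale. Its final value is controlled by the following lemma, proved in Appendix \ref{apx:div}. Sums involving $s$ or $\delta$ run over nonempty words.

\begin{lemma}\label{le:div}
For every value of $F$,
\[
\sum_{w\preceq w^*}\delta_r(w)\le2k+36kB^2D_1,\qquad\sum_{w\not\preceq w^*}s_r(w)\le D_2.
\]
\end{lemma}

A nonempty word is \emph{exposed} at the first time $\sigma(w)$ at which $b_t(w)>4\theta b_t(w^-)$. Set $\sigma(w)=\infty$ if this never happens. Thresholds on posterior densities play a similar role in lifting theorems \cite{gpw}. Since $b_0(w)=\theta b_0(w^-)$, a finite $\sigma(w)$ is positive and even. Every nonempty prefix of $w^*$ is exposed by time $r$, because it has $b_r=1$.

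For an exposed word put $\delta(w)=\delta_{\sigma(w)}(w)$, and let $\Sigma=\sum_{w\preceq w^*}\delta(w)$. At time $t=\sigma(w)$,
\[
\Pr(w\preceq w^*\mid F_{[1:t]})\le b_t(w)\le2s_t(w).
\]
We apply optional stopping to each word separately. Together with Lemma \ref{le:div} and the bounds $s_r\le1$, $\delta_r\le6kB$ and $B^2\theta=16$, this gives
\begin{equation}\label{eq:Sigma}
\E\Sigma\le2\,\E\sum_ws_r(w)\delta_r(w)\le2\,\E\big[2k+36kB^2D_1+6kBD_2\big]\le1200k.
\end{equation}

\medskip\noindent\underline{Step 2: A potential that grows slowly.}
Put $K=e^{10^4}$ and $\alpha=\theta^{-1/6}$. Choose $\ell_0$ so that, for all $\ell\ge\ell_0$,
\begin{equation}\label{eq:ell}
296K\sqrt\theta\le\tfrac12,\qquad\log(K/\theta)\le\alpha.
\end{equation}
An exposed word is \emph{good} if $\delta(w)\le\alpha$, and \emph{bad} otherwise. The empty word is good, with $\sigma(\emptyset)=0$ and weight $A(\emptyset)=1$.

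For a nonempty good word $w$, let its \emph{predecessor} $u$ be its longest good proper prefix with $\sigma(u)<\sigma(w)$. Let $h$ be the number of words strictly between $u$ and $w$ that are exposed before time $\sigma(w)$. All of these are bad. Define
\begin{equation}\label{eq:weight}
A(w)=A(u)\,K^{|w|-|u|}\,2^{-(i(w)-i(u))}\,(4\theta)^h\,e^{-\delta(w)},\qquad
\Phi_t=\sum_{w\text{ good},\ \sigma(w)\le t}b_t(w)A(w).
\end{equation}
Then $\Phi_0=1$, and $\Phi_t$ does not change in odd rounds.

Let $t$ be even and condition on $F_{[1:t-1]}$. The terms already present in $\Phi_{t-1}$ keep their means. Consider a word $w$ that is not yet exposed. Since $z^t=z^{t-1}$, the conditioning determines whether $w$ would be good if exposed at time $t$. It also determines what $u$, $h$ and $A(w)$ would be. The conditional mean of the new term is thus at most $b_{t-1}(w)A(w)$.

Put $j=|w|-|u|$. Of the $j$ prefixes $v$ of $w$ that are longer than $u$, exactly $j-h$ are not yet exposed, and these satisfy $b_{t-1}(v)\le4\theta b_{t-1}(v^-)$. The others satisfy $b_{t-1}(v)\le b_{t-1}(v^-)$. Hence
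\begin{equation}\label{eq:new}
b_{t-1}(w)A(w)\le b_{t-1}(u)A(u)\,(4\theta K)^j\,2^{-(i(w)-i(u))}\,e^{-\delta_{t-1}(w)}.
\end{equation}

For fixed $u$ and $j$, we sum \eqref{eq:new} over the extensions $w$ with $\delta_{t-1}(w)\le\alpha$. The sum of $2^{-(i(w)-i(u))}$ over the $j$ new stage indices is at most $(\sum_{l\ge1}2^{-l})^j=1$. To sum over the sites, we use
\[
\sum_{\zeta\in\mathbb Z^3}e^{-\|z-\zeta\|_1/a}\le(1+2a)^3\le27a^3\qquad(z\in\mathbb R^3,\ a\ge1).
\]
For $j=1$, this bounds the sum of $e^{-\delta_{t-1}(w)}$ over the new site by $27$. For $j\ge2$, the distances of the new sites from the corresponding components of $z^{t-1}$ add up to at most $j\alpha$. There are therefore at most $e^j(27\alpha^3)^j\le(74/\sqrt\theta)^j$ choices of sites. By \eqref{eq:ell},
\[
\E[\Phi_t|F_{[1:t-1]}]\le\Phi_{t-1}\Big(1+108K\theta+\sum_{j\ge2}\big(296K\sqrt\theta\big)^j\Big)\le(1+C_1\theta)\Phi_{t-1},
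\]
where $C_1=108K+2(296K)^2$. Jensen's inequality now gives
\begin{equation}\label{eq:upper}
\E\log\Phi_r\le C_1\theta r.
\end{equation}

\medskip\noindent\underline{Step 3: The final potential is large.}
Let $n_b$ be the number of bad prefixes of $w^*$, so that $n_b\le\Sigma/\alpha$. Let $\hat w$ be the longest good prefix of $w^*$. Then $|\hat w|\ge|w^*|-n_b$ and $b_r(\hat w)=1$. Expand \eqref{eq:weight} along the chain of predecessors of $\hat w$. The exponents $h$ along this chain count distinct bad prefixes of $w^*$. Using \eqref{eq:ell},
\[
\log\Phi_r\ge\log A(\hat w)\ge|w^*|\log K-k-n_b\log(K/\theta)-\Sigma\ge10^4|w^*|-k-2\Sigma.
\]
By \eqref{eq:length} and \eqref{eq:Sigma}, $\E\log\Phi_r\ge(2500-1-2400)k\ge k$. Together with \eqref{eq:upper}, this proves \eqref{eq:claim} and the theorem.\qed

\appendix
\section{Cardinality Bounds: Proof of Lemma \ref{le:support}}\label{apx:card}
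Fix measurable densities of the message kernels with respect to their sums over the inputs, and define all posteriors by Bayes' rule. We use induction on the length of the protocol. Length zero is trivial.

Let $\mu$ be the prior and let terminal $i$ speak first. The posterior after a first message $a$ has the form $\mu(x)w_a(x_i)$. The bounded random vector formed by this posterior and $\E[G|W_1=a]$ has mean $(\mu,\E G)$, and it lies in an affine space of dimension $|\mx|-1+d$. Its mean lies in the convex hull of the values it takes on any event of probability one. By Carath\'eodory's theorem, there are at most $|\mx|+d$ messages $a_l$, with weights $\lambda_l>0$, that reproduce the mean.

In particular, $\sum_l\lambda_lw_{a_l}(x_i)=1$ for every $x_i$ of positive probability. Let the speaker send $a_l$ with probability $\lambda_lw_{a_l}(x_i)$. This message then has probability $\lambda_l$ and its original posterior. Apply the induction hypothesis to the continuation after each $a_l$.\qed

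\section{Proof of Lemma \ref{le:noise}}\label{apx:noise}
(a) The moments and the mass at zero are immediate. The Laplace transform of $\gamma_\beta$ is $e^{-\psi(s)}$, where $\psi(s)=s/(1+s/\beta)$. Given $Z\sim\gamma_\beta$, let $Z'$ be the sum of a Poisson$(\beta Z)$ number of exponential variables of mean $1/\beta$. Then $\E[Z'|Z]=Z$. Since $\psi(\psi(s))=s/(1+2s/\beta)$, we have $Z'\sim\gamma_{\beta/2}$.

(b) Under $\nu$, the variables $\beta_jZ_j$ are independent Gamma variables with independent Poisson$(\beta_j)$ shapes $n_j$, where shape zero means $Z_j=0$. The probability measure $u_i\nu(du)$ has the same description with $n_i$ increased by $2$. Indeed, multiplication by $u_i$ turns the density of shape $n$ into $n/\beta_i$ times the density of shape $n+1$, and the factor $n/\beta_i$ shifts the Poisson law by one.

Work under $u_i\nu$ and condition on the shapes, so that $n_i\ge2$. Discard the coordinates with $n_j=0$. For a fixed $w$, let $P_w$ be the law of $w\circ Z$, and put
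\[
e_j=\sqrt{w_j}-1,\qquad|h|_n^2=\sum_jn_jh_j^2,\qquad d=|e|_n.
\]
Averaging $P_1$ and $w_iP_w$ over the shapes and over $w$ gives $u_i\nu$ and $u_i\nu'$, respectively. The integral in the lemma is half the $L^1$ distance between these two measures. Since $\E(w-1)=0$, it suffices to find a linear map $\Lambda$ from vectors to signed measures such that
\begin{equation}\label{eq:taylor}
\|w_iP_w-P_1-\Lambda(w-1)\|_1\le23d^2\qquad\text{for all }w\ge0.
\end{equation}

Put $\Lambda_0(h)=\sum_jh_j(\beta_jz_j-n_j)P_1(dz)$ and $\Lambda(h)=\Lambda_0(h)+h_iP_1$. The Cauchy--Schwarz inequality gives $\|\Lambda_0(h)\|_1\le|h|_n$. The measure in \eqref{eq:taylor} equals
\begin{equation}\label{eq:split}
\big[P_w-P_1-\Lambda_0(w-1)\big]+(w_i-1)(P_w-P_1).
\end{equation}
Since every $n_j\ge1$, the vector $(e_j^2)_j$ has $|\cdot|_n$-norm at most $d^2$. Hence $|w_i-1|\le|w-1|_n\le2d+d^2$.

If $d\ge1/2$, then $2\le8d^2$ and $2d+d^2\le5d^2$. The two terms of \eqref{eq:split} have norms at most $13d^2$ and $10d^2$.

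If $d<1/2$, then every $|e_j|<1/2$. The numbers $\tau_j=\log w_j$ then satisfy $|\tau_j|\le3|e_j|$ and $|w_j-1-\tau_j|\le3e_j^2$. Let $f_t$ be the density of $P_{\exp(t\tau)}$. We have
\[
\partial_t\log f_t=\sum_j\tau_j\big(\beta_jz_j\exp(-t\tau_j)-n_j\big),\qquad
\partial_t^2\log f_t=-\sum_j\tau_j^2\beta_jz_j\exp(-t\tau_j).
\]
Under $f_t$, the second moment of the first expression and the absolute mean of the second both equal $|\tau|_n^2\le9d^2$. Thus $\|\partial_tf_t\|_1\le3d$ and $\|\partial_t^2f_t\|_1\le18d^2$. Taylor's formula gives
\[
\|P_w-P_1\|_1\le3d,\qquad\|P_w-P_1-\Lambda_0(\tau)\|_1\le9d^2.
\]
Also $\|\Lambda_0(w-1-\tau)\|_1\le3d^2$. The two terms of \eqref{eq:split} therefore have norms at most $12d^2$ and $7.5d^2$. This proves \eqref{eq:taylor}.\qed

\section{Proof of Lemma \ref{le:div}}\label{apx:div}
\underline{The first bound.}
Let $\varphi(u)=(1+u)\log(1+u)-u$. Its second derivative is decreasing, and $\varphi(0)=\varphi'(0)=0$. Hence $\varphi(u)\ge\varphi(|u|)$ for $u\ge-1$, and $\varphi(\lambda u)\le\lambda^2\varphi(u)$ for $u\ge0$ and $\lambda\ge1$. By convexity, $t\varphi(u/t)$ is non-increasing in $t$ for $u\ge0$.

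Let $p=P_{X_1|F}$ and $p^\eta=P_{X_1|M}$, and put $a_i=\|z_i(p)-\eta_i\|_1$. Since $p^\eta\le1/(3k)$,
\[
D_1=\sum_{x_1}p^\eta(x_1)\,\varphi\Big(\frac{p(x_1)-p^\eta(x_1)}{p^\eta(x_1)}\Big)
\ge\frac1{3k}\sum_{x_1}\varphi\big(3k|p(x_1)-p^\eta(x_1)|\big)
\ge\frac2k\sum_i\varphi\Big(\frac{a_i}{6B}\Big).
\]
Letters with $p^\eta(x_1)=0$ have $p(x_1)=0$ and contribute nothing. The last step is Jensen's inequality over the six letters with index $i$. It follows that $\sum_i\varphi(a_i)\le18kB^2D_1$.

The letters of $w^*$ have the form $(i,\eta_i)$. So for $w\preceq w^*$, the number $\delta_r(w)$ is the largest average of the corresponding $a_i$ over an interval of letters ending at $w$. We use the Hardy--Littlewood covering argument. If $\delta_r(w)>2\lambda$, then $(a_i-\lambda)_+$ has average above $\lambda$ on such an interval. Choosing intervals greedily from the right covers all these $w$ by disjoint intervals. Hence
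\[
\#\{w\preceq w^*:\delta_r(w)>2\lambda\}\le\frac1\lambda\sum_i(a_i-\lambda)_+.
\]
For $\lambda<1$ we use the trivial bound $k$ instead. Integrating over $\lambda$ gives
\[
\sum_{w\preceq w^*}\delta_r(w)\le2k+2\sum_i\int_1^\infty\frac{(a_i-\lambda)_+}{\lambda}\,d\lambda
=2k+2\sum_i\varphi\big((a_i-1)_+\big)\le2k+36kB^2D_1.
\]

\underline{The second bound.}
If $w\not\preceq w^*$ and $\xi_w$ is announced in $M$, then $\xi_w=0$, so $s_r(w)=0$. Order all entries of $X_2$ so that prefixes come first. Let $\pi_w$ be the probability that $\xi_w=1$ given $F$ and the earlier entries. The validity of $w^-$ is determined by the earlier entries, so
\[
b_r(w)-2\theta b_r(w^-)=\E\big[\one\{w^-\text{ is valid}\}(\pi_w-2\theta)\mid F\big].
\]
By the variational formula for divergence, the binary divergence satisfies
\[
d(\pi\|\theta)\ge\pi-\log\big(1+(e-1)\theta\big)\ge\pi-2\theta.
\]
Hence $s_r(w)\le\E[d(\pi_w\|\theta)|F]$. Given $M$, the unannounced entries are i.i.d.\ Bernoulli$(\theta)$. By the chain rule, the sum of these upper bounds over the unannounced entries is exactly $D_2$.\qed

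\end{document}
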